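\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\CC}{\cat{C}}
\newcommand{\Op}{\cat{Open}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dI}{\mathrm{d}_{\mathrm{I}}}
\newcommand{\dH}{\mathrm{d}_{\mathrm{H}}}
\newcommand{\dT}{\mathrm{d}_{\mathrm{T}}}
\newcommand{\dU}{\mathrm{d}_{\mathrm{U}}}
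\newcommand{\dinf}{\mathrm{d}_{\infty}}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Interleavings as transport plans:\\ a converse to inverse-image stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uniformly close maps into a metric space have interleaved inverse-image persistence modules. We prove a converse. For cosheaves on any length space, with values in any cocomplete category, the interleaving distance is within a factor~$6$ of the largest stable metric. On convex subsets of normed spaces the factor is~$5$, which is optimal. For complexes of sheaves on~$\R^n$ there is an exact statement: two complexes are coherently $\eps$-interleaved if and only if they are the direct images of one complex under two maps at distance at most~$\eps$. This is an analogue for sheaves of Strassen's theorem on couplings of measures. It shows that the coherent form of the Kashiwara--Schapira convolution distance is universal and intrinsic in every dimension. Constructible rational sheaves with compact support can be coupled, up to a shift, by two maps on a finite cell complex.
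\end{abstract}

\maketitle

\section*{Introduction}

A stability theorem promises that similar data have similar invariants. The promise is only as good as the metric used on the invariants, since the zero metric is always stable. One therefore wants to know the largest stable metric, usually called the \emph{universal} one.

Bubenik, de Silva and Scott~\cite{BdSS} proved a very general stability theorem. A map $f: X \to M$ into a metric space gives a persistence module $U \mapsto H(f^{-1}U)$, indexed by subsets of~$M$, for any functor~$H$. The interleaving distance between the modules of $f$ and~$g$ is at most the uniform distance $\dinf(f,g)$. They proposed dividing a stability theorem into this `soft' half and a `hard' half, which bounds the change in an invariant by the interleaving distance. For this division to be available for every stable invariant, the interleaving distance has to be universal, at least up to a constant.

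For sublevel sets, universality is well understood. It was proved for size functions by d'Amico, Frosini and Landi~\cite{dAFL}, for multiparameter homology over prime fields by Lesnick~\cite{Les}, and for filtered spaces by Blumberg and Lesnick~\cite{BL}; Scoccola~\cite{Sco} gives a general framework. These results benefit from the fact that a diagram over $(\R^n,\leq)$ need not satisfy any gluing condition to come from a function.

Inverse images of arbitrary open sets do satisfy a gluing condition: they form a cosheaf. Interleavings of cosheaves and sheaves were introduced in~\cite{BdSS,Cur}, and were developed for Reeb graphs and Reeb spaces in~\cite{dSMP,MW} and for derived categories in~\cite{KS18,PS}. Their universality has been studied on the real line. The interleaving distance of Reeb graphs is not universal~\cite{BLM}, and Bauer, Bjerkevik and Fluhr~\cite{BBjF} showed that it misses by a factor of exactly~$5$. Bauer, Botnan and Fluhr~\cite{BBoF} showed that the derived interleaving distance on~$\R$ is universal, using the isometry theorem of Berkouk and Ginot~\cite{BG}. That argument relies on barcodes. These are not available on~$\R^n$, where sheaves include all of multiparameter persistence~\cite{BP}. We know of no earlier converse for level sets of maps to~$\R^n$ with $n \geq 2$.

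In this paper we prove such converses, with constants that do not depend on the dimension or on the target category. The model is a theorem of Strassen~\cite{Str}. If two probability measures on a compact metric space satisfy
\[
\mu(A) \leq \nu(A^\eps), \qquad \nu(A) \leq \mu(A^\eps)
\]
for all closed sets~$A$, then they are the marginals of a measure supported within~$\eps$ of the diagonal. An interleaving is what these inequalities become when numbers are replaced by objects and $\leq$ by an arrow. We show how to turn the arrows into a transport plan.

\begin{remark*}
Two older ideas enter the proofs. One is Lesnick's device~\cite{Les} of presenting two interleaved modules by the same generators and relations. The other is the use of infinite mapping telescopes to pass from homotopy equivalences to simple ones, as in Ferry~\cite{Fer}. The difference between coherent and homotopy commutative interleavings was studied by Lanari and Scoccola~\cite{LS}. A different notion of coupling, for modules over posets, appears in~\cite{GM,AP}.
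\end{remark*}

\medskip
{\bf Outline.}
Section~\ref{sec:cosheaves} sets up cosheaves and three distances between them, and states the main theorems. Section~\ref{sec:telescopes} treats arbitrary target categories. Section~\ref{sec:exact} proves the exact converse for chain complexes and other stable $\infty$-categories. Section~\ref{sec:sheaves} applies both methods to sheaves on~$\R^n$.

\section{Cosheaves as persistence modules}
\label{sec:cosheaves}

\subsection{Cosheaves}

The target~$\CC$ of our persistence modules is a cocomplete $\infty$-category~\cite{HTT}. This lets us treat three kinds of example together.
\begin{itemize}
\item An \emph{ordinary} cocomplete category, such as $\cat{Set}$ or $\cat{Vect}_k$. Here equivalences are isomorphisms, homotopic maps are equal, and colimits are the usual ones.
\item The category $\cat{S}$ of homotopy types, where colimits are homotopy colimits. A topological space is regarded as an object of~$\cat{S}$ through its singular complex.
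\item The derived category $\cat{D}(k)$ of a field~$k$, and its opposite. These are \emph{stable $\infty$-categories}. In a stable $\infty$-category, finite limits exist and commute with colimits~\cite[\S1.1]{HA}.
\end{itemize}
For $A \in \CC$ and a space~$W$, let $A \otimes W$ be the colimit of the constant diagram~$A$ indexed by~$W$. We call a space \emph{$\CC$-contractible} if it is nonempty and path-connected, when $\CC$ is ordinary, and if it is weakly contractible otherwise.

Let $\Op(M)$ be the poset of open subsets of a space~$M$. A \emph{module} on~$M$ is a functor $F: \Op(M) \to \CC$. It has a unique colimit-preserving extension $X \mapsto F[X]$ to presheaves of homotopy types on~$M$, with $F[yV] = F(V)$ for the presheaf~$yV$ represented by~$V$. The stalk functor $X \mapsto X_x$ also preserves colimits, and $(yV)_x$ is a point if $x \in V$ and empty if not.

\begin{definition}
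A module $F$ is a \emph{cosheaf} if $F[-]$ takes stalkwise equivalences to equivalences.
\end{definition}

We use the following standard facts.
\begin{itemize}
\item[(F1)] For ordinary~$\CC$ this is the usual cosheaf condition, and $F[-]$ inverts every map that is bijective on $\pi_0$ of stalks. Indeed, both conditions say that $\mathrm{Hom}(F(-),c)$ is a sheaf of sets for every $c \in \CC$.
\item[(F2)] On any topological space, $U \mapsto U \in \cat{S}$ is a cosheaf; see \cite{DI,DHI} and \cite[\S A.3]{HA}. Hence so are $\pi_0(U)$, $H_0(U;k)$ and the singular chains $C_*(U;k)$. Here $\pi_0$ denotes path components.
\item[(F3)] Cosheaves in $\cat{D}(k)^\op$ are the same as objects of the unbounded derived category $\cat{D}(k_M)$ of sheaves, through $U \mapsto \RG(U;F)$; see \cite[\S2.1.2]{SAG}.
\end{itemize}
For a continuous map $f$, the \emph{direct image} of a module is $(f_*F)(U) = F(f^{-1}U)$. The direct images of the cosheaves in~(F2) are the inverse-image modules of~\cite{BdSS}. In~(F3) the direct image is~$Rf_*$.

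\begin{lemma}
\label{lem:basic}
Let $F$ be a cosheaf on~$M$.
\begin{enumerate}
\item Let $(V_i)_{i \in I}$ be a monotone family of open subsets of an open set~$U$, indexed by a poset. If $\{ i \mid x \in V_i\}$ has contractible nerve for every $x \in U$, then $\colim_I F(V_i) \simeq F(U)$. In particular, $F$ is the left Kan extension of its restriction to any basis of~$M$.
\item Direct images and objectwise colimits of cosheaves are cosheaves. In a stable $\infty$-category, so are finite limits.
\item Let $O \mapsto X(O)$ be a functor from $\Op(Y)$ to presheaves on~$M$. Suppose that for every $x \in M$ there is a subspace $C_x \subseteq Y$ with $X(O)_x \simeq O \cap C_x$, naturally in~$O$. Then $O \mapsto F[X(O)]$ is a cosheaf on~$Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stalk of $\colim yV_i$ at~$x$ is the nerve of $\{i \mid x \in V_i\}$. When the $V_i$ are the basic open subsets of~$U$, this poset is cofiltered and so has contractible nerve.

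(2) We have $(f_*F)[X] = F[f^*X]$, where $f^*$ preserves colimits and sends $yV$ to $y(f^{-1}V)$. The stalk of $f^*X$ at~$z$ is $X_{f(z)}$, which gives the first claim. The others hold because $F \mapsto F[X]$ commutes with colimits, and with finite limits in a stable $\infty$-category.

(3) Extend $X(-)$ by colimits to presheaves on~$Y$. By (F2) and~(2), each $O \mapsto O \cap C_x$ is a cosheaf. So the extension takes stalkwise equivalences on~$Y$ to stalkwise equivalences on~$M$, and $F[-]$ inverts these.
\end{proof}

\subsection{Three distances}

From now on $(M,d)$ is a length space, with open balls $B(x,a)$. The \emph{offset} of an open set is
\[
U^\eps = \{ m \in M \mid d(u,m) \leq \eps \text{ for some } u \in U\}.
\]
For $\eps > 0$ this equals $\{m \mid d(m,U) < \eps\}$. So offsets are open, and $(U^a)^b = U^{a+b}$.

\begin{definition}
An \emph{$\eps$-interleaving} of cosheaves $F,G$ is a pair of natural transformations $\varphi: F(U) \to G(U^\eps)$ and $\psi: G(U) \to F(U^\eps)$ whose two composites are homotopic, as natural transformations, to the shift maps $F(U) \to F(U^{2\eps})$ and $G(U) \to G(U^{2\eps})$. The \emph{interleaving distance} $\dI(F,G)$ is the infimum of the $\eps$ for which one exists.
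\end{definition}

For ordinary $\CC$ this is the metric of \cite[Section~3]{BdSS} on the poset of open sets. By Lemma~\ref{lem:basic}(1), it is enough to give an interleaving on a basis that is closed under offsets.

\begin{definition}
Let $\cat{Q}_\eps$ be the set $\Op(M) \times \{0,1\}$ with the preorder
\[
(U,i) \leq (V,j) \quad\Leftrightarrow\quad U^{\eps|i-j|} \subseteq V.
\]
A \emph{coherent $\eps$-interleaving} is a functor $\Theta: \cat{Q}_\eps \to \CC$ whose restrictions to the sides $0$ and~$1$ are equivalent to $F$ and~$G$. The \emph{homotopy interleaving distance} $\dH(F,G)$ is the infimum of the $\eps$ for which one exists.
\end{definition}

This follows~\cite{BL}. For chain complexes, it says that $F,G$ become strictly interleaved after being replaced by quasi-isomorphic modules. For ordinary~$\CC$, every interleaving is coherent.

\begin{definition}
An \emph{$\eps$-coupling} of $F,G$ is a cosheaf $K$ on some space~$Z$, together with continuous maps $f,g: Z \to M$ such that
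\[
f_*K \simeq F, \qquad g_*K \simeq G, \qquad \dinf(f,g) \leq \eps.
\]
We call $F,G$ its \emph{marginals}. An extended pseudometric on cosheaves is \emph{stable} if $\eps$-coupled cosheaves are at distance at most~$\eps$. The \emph{transport distance} $\dT(F,G)$ is the infimum of $\eps_1 + \dots + \eps_\ell$ over all chains $F = F_0, \dots, F_\ell = G$ in which $F_{i-1},F_i$ are $\eps_i$-coupled.
\end{definition}

Thus $\dT$ is the largest stable pseudometric. Stability for all~$K$ is the form of the stability theorem in~\cite{KS18}. Proposition~\ref{prop:geometric} and Theorem~\ref{thm:finite} compare it with stability for maps alone. The next result is the soft direction.

\begin{proposition}
\label{prop:soft}
An $\eps$-coupling gives a coherent $\eps$-interleaving. The functions $\dI, \dH$ are extended pseudometrics, and $\dI \leq \dH \leq \dT$.
\end{proposition}

\begin{proof}
Given a coupling, put $\Theta(U,0) = K(f^{-1}U)$ and $\Theta(U,1) = K(g^{-1}U)$. A coherent interleaving gives an interleaving, and interleavings compose as in~\cite{BdSS}. It remains to check the triangle inequality for~$\dH$.

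Let $\Theta, \Theta'$ be coherent interleavings of $F,G$ and of $G,F'$, with parameters $\eps,\eps'$. Preorder $\Op(M) \times \{0,\eps,\eps+\eps'\}$ by declaring $(U,s) \leq (V,t)$ when $U^{|s-t|} \subseteq V$. Let $L, L', L_1$ be the left Kan extensions to it of $\Theta$, $\Theta'$ and~$G$. The map $L_1 \to L'$ is an equivalence at $(U,0)$. Indeed, among the elements below $(U,0)$ on the last two sides, those on the middle side are cofinal, because their inclusion has the left adjoint $(V,\eps+\eps') \mapsto (V^{\eps'},\eps)$. So the pushout of $L \leftarrow L_1 \to L'$ restricts to $F$ on the first side, and symmetrically to $F'$ on the last. Its restriction to these two sides is a coherent $(\eps+\eps')$-interleaving.
\end{proof}

\subsection{The converse theorems}

Our first result places no condition on the target category.

\begin{theorem*}[general converse, \ref{thm:general} and~\ref{prop:sharp}]
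For cosheaves on any length space, with values in any ordinary cocomplete category,
\[
\dI \leq \dT \leq 6\,\dI.
\]
If $M$ is a convex subset of a normed space, or a $\mathrm{CAT}(0)$ space, then $\dT \leq 5\,\dI$ for every cocomplete $\infty$-category. The constant $5$ cannot be lowered.
\end{theorem*}

For chain complexes the constant disappears.

\begin{theorem*}[exact converse, \ref{thm:exact}]
Let $M$ be a bounded convex subset of a normed space, and let $\CC$ be a cocomplete stable $\infty$-category. Two cosheaves are coherently $\eps$-interleaved if and only if they are $\eps$-coupled. In particular $\dH = \dT$.
\end{theorem*}

The same holds on any bounded length space, if the coupling is allowed to live in a convex set containing it (Corollary~\ref{cor:ambient}).

\begin{theorem*}[sheaves, \ref{thm:sheaves} and~\ref{thm:finite}]
For complexes of sheaves on a finite-dimensional normed space, $\dI$ is the convolution distance and
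\[
\dI \leq \dH = \dT \leq 3\,\dI.
\]
Suppose that the norm is semialgebraic, $k = \Q$, and $F,G$ are bounded constructible complexes with compact support. If they are coherently $\eps$-interleaved then, up to a common shift, they are the level set cohomologies of two maps $f,g$ on one finite CW pair, with $\dinf(f,g) \leq \eps$.
\end{theorem*}

These theorems turn stability for maps into hard stability. Let $J$ be any invariant of cosheaves, with values in a pseudometric space, such that $J(f_*K)$ and $J(g_*K)$ are always within $\dinf(f,g)$. Then $J$ is $1$-Lipschitz for~$\dT$. So it is Lipschitz for the interleaving distances, with the constants above.

\section{Arbitrary targets}
\label{sec:telescopes}

\subsection{Thickening}

The module $U \mapsto F(U^a)$ is usually not a cosheaf, so we need a substitute. Let $Y$ be a space and $N \subseteq M \times Y$ an open set. Let $R(N)$ be the poset of pairs $(V,W)$ of nonempty open sets with $V \times W \subseteq N$, and put
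\[
(F \boxtimes Y)(N) = \colim_{(V,W) \in R(N)} F(V) \otimes W.
\]
When $Y$ is a point this is $F$ itself. In this section $H$ denotes either the homotopy type, with $\CC = \cat{S}$, or~$\pi_0$, with $\CC = \cat{Set}$.

\begin{lemma}
\label{lem:product}
Let $F$ be a cosheaf on a space~$M$.
\begin{enumerate}
\item $F \boxtimes Y$ is a cosheaf on $M \times Y$.
\item If $F(U) = H(f^{-1}U)$ for a continuous map~$f$, then $(F \boxtimes Y)(N) \simeq H((f \times 1)^{-1}N)$.
\item Let $p: M \times Y \times Y' \to M \times Y$ be the projection and let $N$ be open in its domain. If the nonempty fibres of $p|_N$ are $\CC$-contractible, then the natural map
\[
(F \boxtimes (Y \times Y'))(N) \to (F \boxtimes Y)(pN)
\]
is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(F \boxtimes Y)(N) = F[X(N)]$ with $X(N) = \colim_{R(N)} yV \otimes W$. The stalk $X(N)_x$ is the colimit of the spaces $W$ over the pairs with $x \in V$. For each point of the slice $N_x = \{ z \in Y \mid (x,z) \in N\}$, the pairs among these whose $W$ contains it form a cofiltered poset. So $X(N)_x \simeq N_x$, by (F2) and Lemma~\ref{lem:basic}(1).

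Now (1) follows from Lemma~\ref{lem:basic}(3). Part~(2) is Lemma~\ref{lem:basic}(1) for the open sets $f^{-1}V \times W$.

The map in (3) is induced by projecting~$W$ to~$Y$. On stalks it is the projection $N_x \to (pN)_x$. If $Y$ is a point, this is an equivalence, or a bijection on~$\pi_0$ when $\CC$ is ordinary, and we are done by the definition or by~(F1). In general, apply this special case to the cosheaf $H$ on~$Y$ and the open set $N_x \subseteq Y \times Y'$, taking $H = \pi_0$ if $\CC$ is ordinary. By~(2) it says that $H(N_x) \to H((pN)_x)$ is an equivalence, and we conclude in the same way.
\end{proof}

For $a > 0$ the \emph{thickening} of~$F$ is the cosheaf
\[
T_aF(U) = (F \boxtimes M)\big( \{ (x,u) \mid u \in U,\ d(x,u) < a \} \big).
\]
Inclusions of open sets give maps $\eta: T_aF \to T_bF$ for $a \leq b$. If the balls of radius~$a$ are $\CC$-contractible, then Lemma~\ref{lem:product}(3) shows that the restriction of $F \boxtimes M$ to $\{d(x,u) < a\}$ has marginals $F$ and~$T_aF$. Hence
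\begin{equation}
\label{eq:thick}
\dT(F,T_aF) \leq a.
\end{equation}

Interleavings pass to products. Write $N^\eps$ for the offset of $N \subseteq M \times Y$ in the first coordinate. An $\eps$-interleaving $(\varphi,\psi)$ induces natural maps
\[
\varphi: (F \boxtimes Y)(N) \to (G \boxtimes Y)(N^\eps), \qquad
\psi: (G \boxtimes Y)(N) \to (F \boxtimes Y)(N^\eps),
\]
through $(V,W) \mapsto (V^\eps,W)$. Their composites are homotopic to the maps induced by $N \subseteq N^{2\eps}$. They commute with the maps of Lemma~\ref{lem:product}(3), which affect only~$W$. In particular we obtain $\varphi: T_aF \to T_{a+\eps}G$ and $\psi: T_aG \to T_{a+\eps}F$, and both composites are homotopic to~$\eta$.

\subsection{Elementary couplings}

We work under either of two hypotheses.
\begin{itemize}
\item[(L)] Every nonempty intersection of two open balls is $\CC$-contractible.
\item[(E$_r$)] For all $x,u \in M$, $0 < b < r$ and $s > d(x,u)$, the following set is $\CC$-contractible:
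\[
S = \{ v \mid d(x,v) < b,\ d(x,v) + d(v,u) < s \}.
\]
\end{itemize}
Condition (L) is close to one used in~\cite{PS}. It holds for convex subsets of normed spaces and for $\mathrm{CAT}(0)$ spaces, since balls there are convex. Taking $u = x$ shows that (E$_r$) covers balls of radius less than~$r$.

\begin{lemma}
If $\CC$ is ordinary, every length space satisfies {\rm(E$_\infty$)}. For any~$\CC$, a complete Riemannian manifold of injectivity radius at least~$r$ satisfies {\rm(E$_r$)}.
\end{lemma}

\begin{proof}
We have $x \in S$. Let $v \in S$, and choose a path from $x$ to~$v$ of length less than $d(x,v) + \theta$. Each point $w$ on it satisfies $d(x,w) < d(x,v) + \theta$ and
\[
d(x,w) + d(w,u) \leq d(x,w) + d(w,v) + d(v,u) < d(x,v) + d(v,u) + \theta.
\]
For small $\theta$ the path lies in~$S$. On a manifold, the same estimate shows that the radial contraction of $B(x,b)$ preserves~$S$.
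\end{proof}

Fix $c > 0$ and let $Z_c = \{ (u,v) \in M \times M \mid d(u,v) < c\}$, with projections $p_1,p_2$. We define \emph{$c$-admissible} pairs $(a,b)$ of positive numbers, and open sets $N_{a,b} \subseteq M \times Z_c$, as follows.
\begin{itemize}
\item Under (L), the pair is admissible if $|a-b| \leq c$. The set $N_{a,b}$ consists of the $(x,u,v)$ with $d(x,u) < a$, $d(x,v) < b$ and $d(u,v) < c$.
\item Under (E$_r$), the pair is admissible if $\max(a,b) \leq c$ and $\max(a,b) < r$. The set $N_{a,b}$ consists of the $(x,u,v)$ with $d(x,u) < a$, $d(x,v) < b$ and
\[
d(x,u) + d(x,v) + d(u,v) < 2\max(a,b).
\]
A side of a triangle is at most half its perimeter, so $d(u,v) < c$.
\end{itemize}
For an admissible pair, define a cosheaf on~$Z_c$ by
\[
F_{a,b}(O) = (F \boxtimes (M \times M))\big(N_{a,b} \cap (M \times O)\big).
\]
In both cases $N_{a,b}$ increases with $a$ and~$b$, and $N_{a,b}^\eps \subseteq N_{a+\eps,b+\eps}$. So, between admissible pairs, we have maps $\eta: F_{a,b} \to F_{a',b'}$ for $a \leq a'$ and $b \leq b'$. An $\eps$-interleaving gives $\varphi: F_{a,b} \to G_{a+\eps,b+\eps}$, and likewise~$\psi$.

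\begin{lemma}
\label{lem:marginals}
There are equivalences $p_{1*}F_{a,b} \simeq T_aF$ and $p_{2*}F_{a,b} \simeq T_bF$, compatible with the maps $\eta, \varphi, \psi$.
\end{lemma}

\begin{proof}
Project $N_{a,b}$ to the coordinates $(x,u)$, and suppose $d(x,u) < a$. Under (L) the fibre is $B(x,b) \cap B(u,c)$, which is nonempty because $a \leq b+c$. Under (E$_r$) it is the set~$S$ with $s = 2\max(a,b) - d(x,u) > d(x,u)$. Now use Lemma~\ref{lem:product}(3). The second marginal is symmetric.
\end{proof}

\subsection{Telescopes}

For maps of cosheaves $\alpha,\beta: B \to A$, let $\Tel(\alpha,\beta)$ be the colimit of the infinite zigzag
\[
A \xleftarrow{\alpha} B \xrightarrow{\beta} A \xleftarrow{\alpha} B \xrightarrow{\beta} A \leftarrow \cdots.
\]
It is the coequalizer of two maps $\coprod B \to \coprod A$. So it depends only on the homotopy classes of $\alpha,\beta$, and it commutes with direct images. For $b \leq a$, let $\Tel_{a,b}F$ be $\Tel(\eta,\eta)$ for the map $\eta: T_bF \to T_aF$. The zigzag has contractible nerve, so $\Tel_{a,a}F \simeq T_aF$.

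\begin{lemma}
\label{lem:stretch}
Let $b \leq a$ and $b' \leq a'$. If $(a,a')$ and $(b,b')$ are $c$-admissible, then $\Tel_{a,b}F$ and $\Tel_{a',b'}F$ are $c$-coupled.
\end{lemma}

\begin{proof}
Take $\Tel(\eta,\eta)$ for $\eta: F_{b,b'} \to F_{a,a'}$, and use Lemma~\ref{lem:marginals}.
\end{proof}

The next lemma is where we cross from $F$ to~$G$.

\begin{lemma}
\label{lem:cross}
Let $F,G$ be $\eps$-interleaved with $\eps > 0$. Fix $\delta > 0$ and put $a_j = \delta + j\eps$. Then $\Tel_{a_2,a_0}F$ and $\Tel_{a_2,a_0}G$ are $c$-coupled, where $c = \eps$ under {\rm(L)}, and $c = a_2$ under {\rm(E$_r$)} with $a_2 < r$.
\end{lemma}

\begin{proof}
In subscripts we write $j$ for~$a_j$. Let $K$ be the colimit of the periodic zigzag
\[
F_{2,1} \xleftarrow{\eta} F_{0,1} \xrightarrow{\varphi} G_{1,2} \xleftarrow{\eta} G_{1,0} \xrightarrow{\psi} F_{2,1} \xleftarrow{\eta} F_{0,1} \xrightarrow{\varphi} \cdots
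\]
of cosheaves on~$Z_c$. All four pairs are admissible. By Lemma~\ref{lem:marginals}, $p_{1*}K$ is the colimit of
\[
T_2F \xleftarrow{\eta} T_0F \xrightarrow{\varphi} T_1G \xleftarrow{=} T_1G \xrightarrow{\psi} T_2F \xleftarrow{\eta} \cdots.
\]
Contracting the identity arrows leaves $\Tel(\eta,\psi\varphi)$. Since $\psi\varphi \simeq \eta$, this is $\Tel_{2,0}F$. Similarly $p_{2*}K$ is the colimit of
\[
T_1F \xleftarrow{=} T_1F \xrightarrow{\varphi} T_2G \xleftarrow{\eta} T_0G \xrightarrow{\psi} T_1F \xleftarrow{=} T_1F \xrightarrow{\varphi} T_2G \xleftarrow{\eta} \cdots.
\]
Deleting the first two terms does not change the colimit. Contracting the remaining identities leaves $\Tel(\eta,\varphi\psi) \simeq \Tel_{2,0}G$.
\end{proof}

\begin{theorem}
\label{thm:general}
Let $F,G$ be $\eps$-interleaved cosheaves on~$M$, with $\eps > 0$.
\begin{enumerate}
\item Under {\rm(L)}, $\dT(F,G) \leq 5\eps$.
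\item Under {\rm(L)}, $\dT(T_aF,T_aG) \leq 3\eps$ for every $a > \eps$.
\item Under {\rm(E$_r$)} with $r > 2\eps$, $\dT(F,G) \leq 6\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the chain
\[
F,\quad \Tel_{a_0,a_0}F,\quad \Tel_{a_2,a_0}F,\quad \Tel_{a_2,a_0}G,\quad \Tel_{a_0,a_0}G,\quad G.
\]
The outer steps cost $\delta$ each, by~\eqref{eq:thick}. By Lemmas \ref{lem:stretch} and~\ref{lem:cross}, the three inner steps cost $2\eps,\eps,2\eps$ under~(L), and $2\eps+\delta$ each under~(E$_r$). Letting $\delta \to 0$ gives (1) and~(3). For~(2), choose $\delta$ with $a_1 = a$ and use the chain
\[
\Tel_{a_1,a_1}F,\quad \Tel_{a_2,a_0}F,\quad \Tel_{a_2,a_0}G,\quad \Tel_{a_1,a_1}G,
\]
whose steps cost $\eps$ each.
\end{proof}

\subsection{Reeb spaces and homotopy types}

For $\pi_0$ and for homotopy types, allowing arbitrary cosheaves in a coupling makes no difference to the distance. For continuous $f: X \to M$, write $Hf$ for the cosheaf $U \mapsto H(f^{-1}U)$.

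\begin{proposition}
\label{prop:geometric}
Let $H$ be $\pi_0$ or the homotopy type. In the second case, assume that all balls below some fixed radius are weakly contractible. Let $D$ be an extended pseudometric on continuous maps into~$M$. Suppose that $D(f,g) = 0$ whenever $Hf \simeq Hg$, and that $D(f,g) \leq \dinf(f,g)$ whenever $f,g$ have the same domain. Then $D(f,g) \leq \dT(Hf,Hg)$ for all $f,g$.
\end{proposition}

\begin{proof}
Let $K$ be the direct image of an $\eps$-coupling of $F,G$ on $Y = M \times M$, which we give the maximum metric. Represent $K$ by a strict diagram of CW complexes, discrete if $H = \pi_0$. For small $\delta$ put $N = \{(z,z') \in Y \times Y \mid d(z,z') < \delta\}$. Let $Z$ be the Bousfield--Kan homotopy colimit of the spaces $K(V) \times W$ over $R(N)$. The second factor defines a continuous map $h: Z \to Y$.

For open $O \subseteq Y$, the space $h^{-1}O$ is the homotopy colimit of the $K(V) \times (W \cap O)$. So $H(h^{-1}O) \simeq K[X']$, where $X' = \colim_{R(N)} yV \otimes (W \cap O)$. The natural map $X(N \cap (Y \times O)) \to X'$ is a stalkwise equivalence, both stalks at~$z$ being $B(z,\delta) \cap O$. Thus $Hh \simeq T_\delta K$.

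Balls in $Y$ are products of balls. By Lemma~\ref{lem:product}(3),
\[
p_{1*}T_\delta K(U) \simeq (K \boxtimes M)\big(\{ (z,u) \mid u \in U,\ d(z_1,u) < \delta\}\big).
\]
The map $(V,W) \mapsto (V \times M,W)$ identifies $T_\delta(p_{1*}K)(U)$ with the right side, again by comparing stalks. Hence $H(p_1h) \simeq T_\delta F$, and likewise $H(p_2h) \simeq T_\delta G$. The space $K(V)$ is empty unless $V$ meets $\{d(u,v) \leq \eps\}$, so $\dinf(p_1h,p_2h) \leq \eps + 2\delta$.

Finally, for $f: X \to M$, consider $\{(x,u) \mid d(f(x),u) < \delta\}$ with its two maps $f(x)$ and~$u$. They are $\delta$-close, and by Lemma~\ref{lem:product} their cosheaves are $Hf$ and $T_\delta Hf$. So a chain of $\ell$ couplings from $Hf$ to $Hg$ gives $D(f,g) \leq \sum \eps_i + (2\ell+2)\delta$. Let $\delta \to 0$.
\end{proof}

\begin{example}
Every stable metric on the Reeb cosheaves $\pi_0 f$ of maps to~$\R^n$ is at most $5\,\dI$, for every $n$ and every norm. For maps to a circle, a graph or any other length space, it is at most $6\,\dI$.
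\end{example}

\begin{proposition}
\label{prop:sharp}
For $M = \R$ and $\CC = \cat{Set}$, the inequality $\dT \leq C\,\dI$ fails for every $C < 5$.
\end{proposition}

\begin{proof}
For Reeb graphs $\rho: R \to \R$ and $\rho': R' \to \R$, let $\dU$ be the infimum of $\dinf(f,g)$ over all pairs of maps on a common space whose Reeb quotients are $R$ and~$R'$. Bauer, Bjerkevik and Fluhr \cite[Section~4.4]{BBjF} construct, for large~$n$, Reeb graphs with $\dU \geq 5$ and $\dI \leq 1 + 3/(2n)$. So it suffices to show $\dU \leq \dT$.

Put $V_i = ((i-1)\delta,(i+1)\delta)$ for $i \in \Z$. A cosheaf $F$ determines a graph $\Gamma(F)$. Its vertices are the elements of the sets $F(V_i)$, and two vertices are adjacent if they are the images of one element of $F(V_i \cap V_{i+1})$. Given an $\eps$-coupling $(K,f,g)$ of $F,G$, relate $s \in F(V_i)$ to $t \in G(V_j)$ if they are the images of one element of $K(f^{-1}V_i \cap g^{-1}V_j)$. This forces $|i-j|\delta \leq \eps + 2\delta$.

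Apply the cosheaf condition to the cover of $f^{-1}V_i$ by its intersections with the $g^{-1}V_j$. It shows that the vertices related to~$s$ form a nonempty connected set. Applied to $f^{-1}(V_i \cap V_{i+1})$, it shows that adjacent vertices are related to a common vertex. So the relation takes nonempty connected sets to nonempty connected sets, in both directions. This property is preserved by composition. A chain of $\ell$ couplings therefore gives such a relation between $\Gamma(\pi_0\rho)$ and $\Gamma(\pi_0\rho')$, with $|i-j|\delta \leq \sum \eps_i + 2\ell\delta$.

The vertices of these graphs are connected open subsets of $R$ and~$R'$, and adjacency means intersection. Let $Z \subseteq R \times R'$ be the union of the products of related vertices. Both projections of $Z$ are open and surjective. Their fibres are connected, since the vertices containing a given point form a connected set. So $R$ and $R'$ are the Reeb quotients of $Z$ for $\rho$ and~$\rho'$, and on~$Z$ we have $|\rho - \rho'| \leq \sum \eps_i + (2\ell+2)\delta$. Let $\delta \to 0$.
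\end{proof}

\section{The exact converse}
\label{sec:exact}

In this section $\CC$ is a cocomplete stable $\infty$-category.

\subsection{Convex sets}

Let $M$ be a convex subset of a normed space, let $\eps > 0$, and put
\[
\Delta_\eps = \{ (u,v) \in M \times M \mid \lVert u-v \rVert \leq \eps\}.
\]
This set is convex, and its nonempty convex relatively open subsets form a basis~$\cat{W}$. The projections $p_1,p_2: \Delta_\eps \to M$ are open maps: after moving $v$ slightly towards~$u$, we can vary $u$ freely. For $W \in \cat{W}$ write $W_i = p_iW$. Then $W_1 \subseteq W_2^\eps$ and $W_2 \subseteq W_1^\eps$.

For strictly interleaved chain complexes, the idea is to assign to $W$ the total complex of
\[
F(W_1) \oplus G(W_2) \to G(W_1^\eps) \oplus F(W_2^\eps) \to F(W_1^{2\eps}) \oplus G(W_2^{2\eps}) \to \cdots.
\]
If $W = p_1^{-1}U$ then $W_2 = W_1^\eps$. The second summand of each term cancels the first summand of the next, and only $F(U)$ is left. If $W = p_2^{-1}U$ the cancellation goes the other way and leaves $G(U)$.

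\begin{theorem}
\label{thm:exact}
Let $M$ be a bounded convex subset of a normed space. Two cosheaves $F,G$ on~$M$ are coherently $\eps$-interleaved if and only if they are $\eps$-coupled. The coupling can be taken to be a cosheaf on~$\Delta_\eps$, with the maps $p_1,p_2$. In particular $\dH = \dT$.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prop:soft}, and the case $\eps = 0$ is trivial. Let $\Theta$ be a coherent $\eps$-interleaving with $\eps > 0$. Choose a positive even integer $n$ with $n\eps \geq \diam M$, so that $U^{n\eps} = M$ for all nonempty~$U$.

\emph{Construction.} Let $\Xi$ be the finite poset consisting of a greatest element~$\top$ and the pairs $(j,i)$ with $0 \leq j < n$ and $i \in \{1,2\}$, where $(j,i) < (j',i')$ if and only if $j < j'$. For $W \in \cat{W}$, define $\lambda_W: \Xi \to \cat{Q}_\eps$ by
\[
\lambda_W(j,i) = (W_i^{j\eps},\ j+i-1 \bmod 2), \qquad \lambda_W(\top) = (M,0).
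\]
This map is monotone. From $(j,i)$ to $(j+1,i)$ we change side and take an $\eps$-offset. From $(j,i)$ to $(j+1,3-i)$ we stay on the same side, and $W_i^{j\eps} \subseteq W_{3-i}^{(j+1)\eps}$. It is also monotone in~$W$. So for $\xi \in \Xi$ and open $O \subseteq \Delta_\eps$ we may put
\[
K_\xi(O) = \colim_{W \in \cat{W},\ W \subseteq O} \Theta\lambda_W(\xi), \qquad K = \lim_{\xi \in \Xi} K_\xi.
\]
For $W \in \cat{W}$ we have $K_\xi(W) \simeq \Theta\lambda_W(\xi)$.

\emph{$K$ is a cosheaf.} By Lemma~\ref{lem:basic}(2) it suffices to treat each~$K_\xi$. It has the form $O \mapsto A[X(O)]$, where $A$ is $F$ or~$G$ and
\[
X(O) = \colim_{W \in \cat{W},\ W \subseteq O} y(W_i^{j\eps}).
\]
For $\xi = \top$ take $j = n$. Let $C_x$ be the convex set $\{ (u_1,u_2) \in \Delta_\eps \mid \lVert u_i - x \rVert \leq j\eps\}$. Then $x \in W_i^{j\eps}$ if and only if $W$ meets~$C_x$, and in that case $W \cap C_x$ is convex and so contractible. Therefore
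\[
X(O)_x \simeq \colim_{W \in \cat{W},\ W \subseteq O} (W \cap C_x) \simeq O \cap C_x,
\]
where the second equivalence is (F2) with Lemma~\ref{lem:basic}(1). Now apply Lemma~\ref{lem:basic}(3).

\emph{The marginals.} Let $U \subseteq M$ be nonempty, convex and open. Then $W = p_1^{-1}U$ belongs to~$\cat{W}$, with $W_1 = U$ and $W_2 = U^\eps$. Hence $\lambda_W = \gamma_U \circ \rho$, where
\begin{gather*}
\rho: \Xi \to \{0 < 1 < \dots < n\}, \qquad \rho(j,1) = j, \quad \rho(j,2) = j+1, \quad \rho(\top) = n,\\
\gamma_U(j) = (U^{j\eps},\ j \bmod 2).
\end{gather*}
The poset $\{\xi \mid \rho(\xi) \leq j\}$ has a greatest element, namely $(j,1)$ if $j < n$ and $\top$ if $j = n$. By Quillen's Theorem~A \cite[Theorem~4.1.3.1]{HTT}, composing with $\rho$ does not change limits. So
\[
K(p_1^{-1}U) \simeq \lim_{0 \leq j \leq n} \Theta\gamma_U(j) \simeq \Theta(U,0) \simeq F(U),
\]
naturally in~$U$. The cosheaves $p_{1*}K$ and $F$ agree on a basis, so they are equivalent. The argument for $p_{2*}K \simeq G$ is symmetric, because $(M,0)$ and $(M,1)$ are isomorphic in~$\cat{Q}_\eps$.
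\end{proof}

We obtain an interpolation lemma, in the manner of~\cite{CCGGO}, in which every intermediate module is a cosheaf.

\begin{corollary}
\label{cor:interpolation}
If $F,G$ are coherently $\eps$-interleaved, there are cosheaves $F_t$ for $0 \leq t \leq 1$, with $F_0 \simeq F$ and $F_1 \simeq G$, such that $F_s,F_t$ are coherently $|s-t|\eps$-interleaved. Hence $\dH$ is an intrinsic metric.
\end{corollary}

\begin{proof}
Take $F_t = ((1-t)p_1 + tp_2)_*K$.
\end{proof}

\subsection{Other length spaces}

Coherent interleavings do not depend on the ambient space.

\begin{lemma}
\label{lem:embed}
Let $\iota: M \to M'$ be an isometric embedding of length spaces. Then $F,G$ are coherently $\eps$-interleaved if and only if $\iota_*F, \iota_*G$ are.
\end{lemma}

\begin{proof}
Regard $M$ as a subset of~$M'$. For open $V \subseteq M'$ we have $(V \cap M)^\eps \subseteq V^\eps \cap M$. So $(V,i) \mapsto (V \cap M,i)$ is monotone, and composing with it proves one direction.

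For open $U \subseteq M$, let $\tilde U$ be the union of the balls $B_{M'}(u,a)$ with $u \in M$ and $B_M(u,a) \subseteq U$. Then $\tilde U \cap M = U$. Since $B_M(u,a)^\eps = B_M(u,a+\eps)$, we have $\tilde U^\eps \subseteq \widetilde{U^\eps}$. So $(U,i) \mapsto (\tilde U,i)$ is monotone, and this proves the other direction.
\end{proof}

Every bounded metric space embeds isometrically in a bounded convex subset of a normed space, by Kuratowski's embedding.

\begin{corollary}
\label{cor:ambient}
Let $\iota: M \to M'$ be an isometric embedding of a length space in a bounded convex set.
\begin{enumerate}
\item $F,G$ are coherently $\eps$-interleaved if and only if $\iota_*F,\iota_*G$ are $\eps$-coupled. Hence $\dH$ is the largest family of stable pseudometrics, one for each bounded length space, that is invariant under isometric embeddings.
\item If there is a $1$-Lipschitz retraction $M' \to M$, then coherently $\eps$-interleaved cosheaves on~$M$ are $\eps$-coupled over $M$ itself.
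\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) combines Lemma~\ref{lem:embed} and Theorem~\ref{thm:exact}. For~(2), compose the two maps of the coupling with the retraction.
\end{proof}

Part (2) applies to bounded injective metric spaces. It also applies to bounded complete $\mathrm{CAT}(0)$ spaces. For these, let $M'$ be the set of finitely supported probability measures, with the Kantorovich norm, and retract by the barycentre~\cite{Stu}. Some hypothesis on $M$ is needed for~(2).

\begin{example}
Let $M = \R/2\pi\Z$ and $\CC = \cat{D}(\Q)^\op$. Let $L$ be a rank one local system with nontrivial monodromy, so that $\RG(M;L) = 0$. We claim that $\dH(L,0) \leq \pi/2$ while $\dT(L,0) \geq \pi$.

Every nonempty open $U$ has $U^\pi = M$. So the elements $(U,0)$ with $U \neq \emptyset, M$ form an order-convex subset of $\cat{Q}_{\pi/2}$. Extending $L$ by zero from this subset gives a coherent interleaving with~$0$.

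On the other hand, $p_1^{-1}L \cong p_2^{-1}L$ on the annulus $\{d(u,v) < \pi\}$. By the projection formula, $\eps$-coupled complexes $F,G$ with $\eps < \pi$ satisfy $\RG(M;F \otimes L^\vee) \simeq \RG(M;G \otimes L^\vee)$. This invariant distinguishes $L$ from~$0$.
\end{example}

\section{Sheaves on a normed space}
\label{sec:sheaves}

Let $E$ be a finite-dimensional normed space and let $\CC = \cat{D}(k)^\op$. By~(F3), our cosheaves are now complexes of sheaves, with the direction of morphisms reversed.

\subsection{The convolution distance}

Let $\kappa_a$ be the constant sheaf on the closed ball of radius~$a$ about the origin. For convex open $U$, Lemma~\ref{lem:product}(3) gives $\RG(U;T_aF) \simeq \RG(U^a;F)$. Pulling back sections defines a map $\RG(U^a;F) \to \RG(U;\kappa_a \star F)$ to the convolution. On stalks, both sides compute the cohomology of $F$ over a closed ball. So $T_aF \simeq \kappa_a \star F$, compatibly with the shift maps.

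Convex open sets form a basis that is closed under offsets. Therefore $\dI$ is the convolution distance of Kashiwara and Schapira~\cite{KS18}. They show that $\kappa_a$ is invertible under convolution, for any norm \cite[Remark~2.10]{KSPL}. Hence $T_a$ is an equivalence of categories.

\begin{theorem}
\label{thm:sheaves}
Let $F,G \in \cat{D}(k_E)$.
\begin{enumerate}
\item $F,G$ are coherently $\eps$-interleaved if and only if there is a complex $K$ on~$\Delta_\eps$ with $Rp_{1*}K \simeq F$ and $Rp_{2*}K \simeq G$.
\item $\dI(F,G) \leq \dH(F,G) = \dT(F,G) \leq 3\,\dI(F,G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Repeat the proof of Theorem~\ref{thm:exact} with $M = E$, using the infinite poset $\Xi$ of all pairs $(j,i)$, without~$\top$. Each $K_\xi$ is a cosheaf as before. Let $K$ be their limit in the category of cosheaves, which is a colimit in $\cat{D}(k_{\Delta_\eps})$.

The maps $p_1,p_2: \Delta_\eps \to E$ are proper maps of finite-dimensional locally compact spaces. So $Rp_{i*} = Rp_{i!}$ has a right adjoint~\cite{Spa} and preserves colimits. Thus $p_{1*}K$ is the limit of the cosheaves $p_{1*}K_\xi$. Their values on convex open sets show, as before, that this diagram factors through $\rho: \Xi \to \{0 < 1 < \cdots\}$. Its limit is therefore the term at~$0$, which is~$F$. The second marginal is symmetric.

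(2) Only the last inequality is left. Let $F,G$ be $\eps$-interleaved, with $\eps > 0$. Choose $a > \eps$ and write $F \simeq T_aF'$ and $G \simeq T_aG'$. On convex open sets, each $T_b$ is composition with an offset. So $T_a$ commutes with $T_\eps$ and takes shift maps to shift maps. Since it is fully faithful, the interleaving of $F,G$ comes from an $\eps$-interleaving of $F',G'$. Now apply Theorem~\ref{thm:general}(2).
\end{proof}

The proof of Corollary~\ref{cor:interpolation} applies unchanged, so $\dH$ is intrinsic on $\cat{D}(k_E)$.

\subsection{Finite couplings}

Assume now that the unit ball of~$E$ is semialgebraic, as it is for Euclidean and polyhedral norms. `Constructible' means bounded and $\R$-constructible~\cite[Chapter~VIII]{KS90}. We use two results from that chapter.
\begin{itemize}
\item Constructibility is preserved by inverse images, proper direct images and cones.
\item A constructible complex on a compact subanalytic set is represented by a bounded complex of finite-dimensional cellular sheaves on some finite triangulation.
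\end{itemize}
For a compact pair $(Z,Z_0)$ and a map $f$ on~$Z$, the complex $Rf_*\Q_{Z \setminus Z_0}$ is the \emph{level set cohomology} of~$f$. Over an open set~$U$ it computes $H^*(f^{-1}U, f^{-1}U \cap Z_0;\Q)$.

\begin{theorem}
\label{thm:finite}
Let $F,G$ be constructible complexes on~$E$ with compact support, and suppose that they are coherently $\eps$-interleaved.
\begin{enumerate}
\item They are the marginals of a constructible complex on $E \times E$ with compact support in~$\Delta_\eps$.
\item If $k = \Q$, there are a finite CW pair $(Z,Z_0)$, an integer~$m$, and continuous maps $f,g: Z \to E$ with $\dinf(f,g) \leq \eps$, such that
\[
Rf_*\Q_{Z \setminus Z_0} \simeq F[-m], \qquad Rg_*\Q_{Z \setminus Z_0} \simeq G[-m].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $\eps = 0$, place $F$ on the diagonal. Otherwise, choose a convex polytope $M$ containing both supports. By Lemma~\ref{lem:embed}, $F,G$ are coherently $\eps$-interleaved on~$M$. Let $K$ be the coupling given by Theorem~\ref{thm:exact}, on the compact set $\Delta = \Delta_\eps \cap (M \times M)$. It is a finite colimit of the complexes~$K_\xi$, so it suffices to show that these are constructible.

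On convex open sets, $\RG(W;K_\xi) \simeq \RG(W_i^{j\eps};A)$, where $A$ is $F$ or~$G$. Consider the compact semialgebraic set
\[
N = \{ (x,z) \in M \times \Delta \mid \lVert x - z_i \rVert \leq j\eps\},
\]
with projections $r$ to~$M$ and $q$ to~$\Delta$. Since $q^{-1}W \subseteq r^{-1}(W_i^{j\eps})$, pulling back sections gives a morphism $K_\xi \to Rq_*r^{-1}A$. At~$z$, both stalks compute the cohomology of $A$ over the closed ball of~$M$ with centre $z_i$ and radius~$j\eps$. On the left this is because the sets $W_i^{j\eps}$ form a neighbourhood basis of that ball, and on the right it is proper base change. So the morphism is an isomorphism, and $K_\xi$ is constructible.

(2) Let $K$ be a coupling as in~(1), on a compact subanalytic set $\Delta \subseteq \Delta_\eps$. It suffices to find $h: Z \to \Delta$ with $Rh_*\Q_{Z \setminus Z_0} \simeq K[-m]$, and to put $f = p_1h$ and $g = p_2h$.

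Triangulate $\Delta$ so that $K$ is cellular. The indecomposable injective cellular sheaves are the constant sheaves $\Q_{\bar\sigma}$ on closed simplices, and every cellular sheaf has a finite injective resolution. So some shift $K[-m]$ is represented by a complex
\[
I^j = \bigoplus_{e \in E_j} \Q_{\bar\sigma(e)},
\]
where the $E_j$ are finite sets, empty unless $\ell \leq j \leq 2\ell-1$, for some $\ell \geq 2$. The differential is a matrix of rational numbers $\partial(e',e)$, for $e \in E_j$ and $e' \in E_{j+1}$. An entry vanishes unless $\sigma(e')$ is a face of~$\sigma(e)$.

We build a CW complex~$X$ with a base point and one $j$-cell for each $e \in E_j$. We require that, for every simplex~$\tau$, the base point and the cells with $\sigma(e) \geq \tau$ form a subcomplex~$X_\tau$. We also require that the cellular boundary is given by~$\partial$, after rescaling the summands of~$I$.

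Attach the $\ell$-cells at the base point. Suppose that the $j$-skeleton has been built, and let $e' \in E_{j+1}$. Then $\sum_e \partial(e',e)\,e$ is a rational $j$-cycle in the $j$-skeleton of~$X_{\sigma(e')}$. This skeleton is $(\ell-1)$-connected, and $j \leq 2\ell-2$. By the rational Hurewicz theorem~\cite{KK}, its map $\pi_j \otimes \Q \to H_j(-;\Q)$ is onto. So a nonzero multiple of the cycle is represented by a map from~$S^j$. Attach $e'$ along that map, and rescale its summand of~$I$ accordingly.

Now put
\[
Z = \bigcup_\tau X_\tau \times \bar\tau \subseteq X \times \Delta, \qquad Z_0 = \{\text{base point}\} \times \Delta,
\]
and let $h$ be the projection. This is a finite CW pair, and the fibre of $h$ over a point of the open simplex~$\tau$ is~$X_\tau$. The space $Z \setminus Z_0$ is the disjoint union of the sets $e \times \bar\sigma(e)$, with $e$ an open cell. Filtering by the dimension of~$e$ gives a finite filtration of $Rh_*\Q_{Z \setminus Z_0}$ with graded pieces $I^j[-j]$. So this object is represented by the complex with terms $I^j$ whose differentials are the connecting maps. On the stalk at a point of~$\tau$, those maps are the cellular coboundaries of~$X_\tau$. The complex is therefore~$I$.
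\end{proof}

\begin{corollary}
Let $D$ be an extended pseudometric on isomorphism classes of compactly supported constructible complexes of rational sheaves on~$E$. Suppose that $D$ is invariant under shift, and that the level set cohomologies of two maps $f,g$ on a finite CW pair are always within $\dinf(f,g)$. Then $D \leq \dH \leq 3\,\dI$. Moreover, $\dH$ itself has both properties. \qed
\end{corollary}

\section*{Closing Remarks}

For cosheaves, the division of stability into soft and hard parts loses very little. Passing through the interleaving distance costs a bounded factor for every ordinary target category and every length space. It costs nothing for coherently interleaved chain complexes on~$\R^n$. No decomposition theorem is involved, which is why the wildness of these categories does not interfere.

The results have limits. For $i > 0$, the module $U \mapsto H_i(f^{-1}U)$ is usually not a cosheaf. Our theorems apply to the chain complex that computes it, and we do not know whether its own interleaving distance is within a constant of universal. We have not determined whether the constants $6$ and~$3$ are optimal. For homotopy types and chain complexes, a coupling over $M$ itself has been constructed only under contractibility hypotheses on~$M$. Finally, the finite realization in Theorem~\ref{thm:finite}(2) uses rational coefficients at the step where homology classes are represented by spheres. Over a finite field we obtain only the constructible coupling of part~(1).

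\end{document}
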